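\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools,geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\m}{\boldsymbol{m}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\gps}{\gamma_{\mathrm{PS}}}
\newcommand{\gN}{\gamma_{\mathrm{PS}}^{(N)}}
\newcommand{\dps}{\delta_{\mathrm{PS}}^{\mathrm{A}}}

\begin{document}
\title[Gibbs polystability at a fixed level]{Gibbs polystability and stability thresholds: short proofs at a fixed level}
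\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main theorems of Andreasson, Berman and
Svensson on Gibbs polystability. The microscopic stability thresholds of log
Fano curves are obtained from one pointwise inequality, with no resolution of
singularities. The effective lower bound on the analytic polystability threshold
of a Fano manifold, and the resulting criterion for the existence of a
K\"ahler--Einstein metric, are obtained by integrating over one product set of
configurations, with no large deviation estimates. The argument does not require
the semistable locus to be thickened. It therefore also shows that the Gibbs
polystability threshold is at most the analytic one.
\end{abstract}
\maketitle

\section{Introduction}

By the solution of the Yau--Tian--Donaldson conjecture \cite{CDS,Ti}, the Fano
manifolds carrying a K\"ahler--Einstein (KE) metric are exactly the K-polystable
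ones. Berman's probabilistic approach to these metrics \cite{B18} leads to
another algebraic condition, Gibbs stability, which concerns the singularities
of a determinant on the products $X^N$. Andreasson, Berman and Svensson
\cite{ABS} adapted this condition to manifolds with holomorphic vector fields by
restricting the determinant to the configurations that are semistable in the
sense of Geometric Invariant Theory (GIT). They computed the resulting
thresholds on curves and, in all dimensions, derived an effective criterion for
the existence of a KE metric. The purpose of this paper is to simplify the
proofs of both results.

\subsection{Recap of Gibbs polystability}\label{sub:recap}

Let $(X,\Delta)$ be a log Fano manifold of dimension $n$. Put
$L=-(K_X+\Delta)$, $V=L^n$ and $\G=\mathrm{Aut}_0(X,\Delta)$. A \emph{level} is a
number $k>0$ for which $kL$ is a line bundle. A basis $s_1,\dots,s_N$ of
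$H^0(X,kL)$, where $N=N_k$, gives the Slater determinant
$\det S^{(N)}=\det(s_i(x_j))$ on $X^N$. If $s_\Delta$ is a multivalued section
cutting out $\Delta$, then the log canonical threshold $\gamma^{(N)}(X,\Delta)$
is the supremum of the numbers $\gamma>0$ for which
\begin{equation}\label{eq:density}
 \|\det S^{(N)}\|^{-2\gamma/k}\prod_{i=1}^N\|s_\Delta(x_i)\|^{-2}
\end{equation}
is locally integrable on $X^N$.

As in \cite{ABS}, the group $\G$ is assumed reductive whenever polystability
thresholds appear. The \emph{microscopic polystability threshold}
$\gN(X,\Delta)$ is defined by asking for local integrability only on the
semistable locus $(X^N)_{\mathrm{ss}}$ of the diagonal action of $\G$, with its
natural linearization on $L^{\boxtimes N}$. The lower limits of the two sequences
are denoted by $\gamma(X,\Delta)$ and $\gps(X,\Delta)$. The pair is \emph{Gibbs
semistable} if $\gamma(X,\Delta)\geq1$. A Gibbs semistable pair is \emph{Gibbs
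polystable} if $\gN>1$ for all large $N$, and \emph{uniformly Gibbs polystable}
if $\gps>1$.

On the analytic side, let $\cM$ be the Mabuchi functional, let
$E=\mathcal I-\cJ$ be the difference of Aubin's functionals, and let $E^\G$ be
the infimum of $E$ along $\G$-orbits (see Section~\ref{sub:setup}). The
\emph{analytic polystability threshold} is
\begin{equation}\label{eq:delta}
 \dps(X)\coloneqq1+\sup\{\epsilon\in\R:\ \cM-\epsilon E^\G\text{ is bounded from below}\}.
\end{equation}

\subsection{The main results}

The first result is \cite[Thm 1.3]{ABS}. For a log Fano curve
$(\PP^1,\Delta)$ with weights $w_l\in\,]0,1[$ we have $V=2-\sum w_l$. Let
$w_{\max}$ be the largest weight, with $w_{\max}=0$ if $\Delta=0$. For
$w\in[0,1[$, let $\Delta_w$ be the divisor giving weight $w$ to each of two
points.

\begin{thm}\label{thm:curves}
On a log Fano curve, Gibbs polystability, uniform Gibbs polystability and
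K-polystability are equivalent. If $\G$ is nontrivial, they hold iff $\Delta$ is
of the form $\Delta_w$. Moreover, for $N\geq2$ and $w\in\,]0,1[$,
\begin{align*}
 \gamma^{(N)}(\PP^1,\Delta)&=\frac2V\min\{1-1/N,\,1-w_{\max}\},\\
 \gN(\PP^1,0)&=\frac{N-1}{\lfloor N/2\rfloor},\qquad
 \gN(\PP^1,\Delta_w)=\min\Big\{\frac{2(1-1/N)}V,\frac{N-1}{\lfloor N/2\rfloor-1}\Big\},
\end{align*}
where the two fractions containing $\lfloor N/2\rfloor$ are replaced by $\infty$
when $N=2,3$. Hence $\gps(\PP^1,0)=2$ and
$\gps(\PP^1,\Delta_w)=\min\{1/(1-w),2\}$.
\end{thm}

The second result holds in any dimension.

\begin{thm}\label{thm:main}
Let $X$ be a Fano manifold with $\G$ reductive and vanishing Futaki character.
There are effective constants $k_1,C_1,k_2,C_2$ with the following properties.
\begin{enumerate}
\item If $\gN(X)\geq1+C_1k^{-1}$ at some level $k\geq k_1$, then $X$ admits a KE
metric, and hence is K-polystable.
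\item At every level $k\geq k_2$,
\[
 \dps(X)\geq\frac{1+k^{-1}}{1/\gN(X)+k^{-1}}-C_2k^{-1}.
\]
\end{enumerate}
\end{thm}

The constants are computed in Section~\ref{sub:conclusion} from the Hilbert
polynomial of $-K_X$, the dimension of $\G$, an integer $k_0$ with $-k_0K_X$
base point free, and bounds on the second and fourth derivatives of a reference
metric in a finite atlas. Such bounds also determine the constants in
\cite[Section 5.3]{ABS}.

In \cite[Thm 1.4]{ABS} these statements are proved for a variant
$\gamma^{(N)}_{\epsilon_N}(X)$ of $\gN(X)$, in which local integrability is
required on a thickening
$(X^N)_{\mathrm{ss},\epsilon_N}\supset(X^N)_{\mathrm{ss}}$. Since
\[
 \gamma^{(N)}_{\epsilon_N}(X)\leq\gN(X),
\]
Theorem~\ref{thm:main} implies that theorem for every choice of
$\epsilon_N\geq0$. This includes the existence of a KE metric under
\emph{strong} uniform Gibbs polystability, a condition which requires
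$\liminf\gamma^{(N)}_{\epsilon_N}(X)>1$. Dispensing with the thickening also
gives, for Fano manifolds, one inequality in the identity $\gps=\dps$
conjectured in \cite[Conj 1.2]{ABS}.

\begin{cor}\label{cor:main}
Under the assumptions of Theorem~\ref{thm:main},
$\limsup_{N\to\infty}\gN(X)\leq\dps(X)$. Moreover, every uniformly Gibbs
polystable Fano manifold admits a KE metric.
\end{cor}

\subsection{Outline of the proofs}

The proof of Theorem~\ref{thm:curves} in \cite{ABS} evaluates the divisors of
the Fulton--MacPherson compactification. Here the density \eqref{eq:density} is
instead bounded pointwise by a maximum of functions that are monomials in
suitable linear coordinates.

For Theorem~\ref{thm:main} the starting point is that \eqref{eq:delta} ignores
additive constants. We may therefore fix the level and accept any additive error
that is independent of the K\"ahler metric, however badly it depends on $N$. It
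then suffices to integrate over a single product set of configurations, selected
by Carath\'eodory's theorem, on which the total moment is bounded independently
of $N$ (Lemma~\ref{lem:box}). A bounded number of further points in general
position makes these configurations semistable (Lemma~\ref{lem:pad}). H\"older's
inequality then bounds the Mabuchi functional directly.

In this way several parts of the proof in \cite{ABS} become unnecessary: the
exponential tilting of measures, with its Legendre duality and the estimate of
the Lagrange multiplier; the constrained and penalized Ding functionals and the
comparison of their coercivity properties; and the properness of the energy on
orbits, proved there using the $L^1$-Finsler metric. We do not reprove the large
deviation bounds of \cite[Section 5.4]{ABS}, which keep track of the additive
constants.

\subsection{Further relations to previous work}

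For trivial $\G$ the asymptotic comparison of thresholds is due to
Fujita--Odaka \cite{FO} in its algebraic form, and the quantitative analytic
version to Berman \cite{Bq}. Like \cite{ABS}, we take from \cite{Bq} the use of
H\"older's inequality and the geodesic argument in Proposition~\ref{prop:det}.
The latter goes back to Berman--Freixas \cite{BF} and rests on Berndtsson's
positivity theorem \cite{Be}. Lemma~\ref{lem:bergman} is a shortened version of
the submean value argument in \cite[Section 5.3]{ABS}.

Rounding a Carath\'eodory representation is the idea behind the
Shapley--Folkman lemma. It is applied to the moment map in
\cite[Section 5.5]{ABS} to show that a certain probability is positive. The
difference here is that one more coordinate, a local logarithmic integral, is
rounded along with the moment map. Lemma~\ref{lem:balance} is an instance of
Ekeland's principle \cite{Ek}, and replaces the exact minimization in
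\cite[Prop 3.4]{ABS}. A non-Archimedean proof that uniform Gibbs polystability
implies K-polystability is announced in \cite[Section 1.6]{ABS}, where it is
noted that effective bounds and the inequality $\gps\leq\dps$ seem hard to reach
by that method.

On curves, $\gamma^{(N)}(\PP^1,0)$ was found by Fujita \cite{Fu}, and
$\gamma^{(N)}(\PP^1,\Delta)$ was determined analytically up to $O(1/N)$ by
Berman \cite{Bz}. General pair couplings are treated by resolution of
singularities in \cite{AS}, which also points out a link with decompositions of
graphs into forests. Splitting a pair interaction into stars is classical for
point vortices \cite{CLMP,Ki}. We get the exact threshold by treating the marked
point as one more vertex.

\subsection{Organization of the paper}
\begin{itemize}
\item Section~\ref{sec:curves} proves Theorem~\ref{thm:curves}. It is
independent of the rest.
\item Section~\ref{sec:moment} contains the three lemmas involving the group
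$\G$.
\item Section~\ref{sec:bounds} estimates the determinant and proves
Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.
\end{itemize}

\section{Microscopic stability thresholds of log Fano curves}\label{sec:curves}

\subsection{Setup and preliminaries}

On $\PP^1$ we have $N=kV+1$, and in any affine chart $\det S^{(N)}$ is a
constant multiple of the Vandermonde determinant $\prod_{i<j}(z_i-z_j)$. We use
two standard facts.

First, by the Hilbert--Mumford criterion \cite[Chapters 2 and 3]{MFK}, a
configuration is semistable for $\G=\mathrm{PGL}(2,\C)$ iff no point of $\PP^1$
occurs in it more than $N/2$ times. For $\Delta_w$ with $w>0$ we have
$\G=\C^*$, and the same condition is imposed only at the two fixed points.

Secondly, $(\PP^1,\Delta)$ is K-polystable iff either $\Delta$ is of the form
$\Delta_w$ with $w\in[0,1[$, or $\Delta$ has at least three points and
$2w_{\max}<\sum w_l$ \cite{Li,Fu2}.

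\subsection{The threshold of a single cluster}

\begin{lem}\label{lem:star}
Let $q\geq2$, $a>0$ and $w\in[0,1[$. The function
\[
 F=\prod_{1\leq i<j\leq q}|z_i-z_j|^{-2a}\prod_{i=1}^q|z_i|^{-2w}
\]
is integrable near $0\in\C^q$ iff
$\sigma\coloneqq\max\{qa/2,\ w+(q-1)a/2\}<1$.
\end{lem}

\begin{proof}
We work on the unit polydisc. Set
\[
 T_0=\prod_{i=1}^q|z_i|^{-2},\qquad
 T_j=|z_j|^{-2}\prod_{i\neq j}|z_i-z_j|^{-2}\quad(1\leq j\leq q),
\]
and $c=\max\{0,w-a/2\}$. Since $c+qa/2=\sigma$,
\[
 F=T_0^{\,w-a/2}\prod_{j=1}^qT_j^{\,a/2}
 \leq T_0^{\,c}\prod_{j=1}^qT_j^{\,a/2}\leq\max_{0\leq j\leq q}T_j^{\,\sigma}.
\]
Each $T_j$ equals $|\zeta_1\cdots\zeta_q|^{-2}$ in suitable linear coordinates.
Hence $F$ is integrable if $\sigma<1$.

Conversely, suppose that $F$ is integrable near $0$. It is homogeneous of degree
$-aq(q-1)-2wq$ on $\R^{2q}$, so $w+(q-1)a/2<1$. Dropping the factors
$|z_i|^{-2w}\geq1$ leaves a function of the $q-1$ complex variables $z_i-z_q$,
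homogeneous of degree $-aq(q-1)$. Its integrability forces $qa/2<1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:curves}}

Group the points of a configuration into clusters of equal points. Near this
configuration, the density \eqref{eq:density} is comparable to a product of
functions $F$ in separate variables, one for each cluster. Here
$a=\gamma/k=\gamma V/(N-1)$, and $w$ is the coefficient of $\Delta$ at the
cluster. By Fubini's theorem and Lemma~\ref{lem:star}, the local threshold is the
minimum over the clusters of
\[
 t(q,w)\coloneqq\frac{2(N-1)}V\min\Big\{\frac1q,\frac{1-w}{q-1}\Big\}\quad(q\geq2),
 \qquad t(1,w)\coloneqq\infty,
\]
where $q$ is the size of the cluster. This expression is non-increasing in $q$
and in $w$. Taking the largest permitted clusters gives
\begin{gather*}
 \gamma^{(N)}(\PP^1,\Delta)=t(N,w_{\max}),\qquad
 \gN(\PP^1,0)=t(\lfloor N/2\rfloor,0),\\
 \gN(\PP^1,\Delta_w)=\min\{t(N,0),\,t(\lfloor N/2\rfloor,w)\}.
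\end{gather*}
As $V=2(1-w)$ for $\Delta_w$, these are the asserted formulas.

It remains to compare the stability notions. The first formula shows that Gibbs
semistability means $2w_{\max}\leq\sum w_l$. If $\G$ is nontrivial, then
$\Delta$ has at most two points, and this inequality says that $\Delta$ is of
the form $\Delta_w$. In that case $\gps>1$ by the other two formulas. If $\G$ is
trivial, then $\Delta$ has at least three points and
$\gN=\gamma^{(N)}=2(1-w_{\max})/V$ for all $N\geq1/w_{\max}$. Both Gibbs
conditions then amount to $2w_{\max}<\sum w_l$. In each case this is the
condition for K-polystability recalled above. \qed

\section{The moment map and semistable configurations}\label{sec:moment}

\subsection{Setup and preliminaries}\label{sub:setup}

From now on $X$ is as in Theorem~\ref{thm:main}. Fix a maximal compact subgroup
$\K\subset\G$, with Lie algebra $\mathfrak k$ of dimension $r\geq0$. Fix also a
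smooth $\K$-invariant metric $\phi_0$ on $-K_X$, in additive notation, with
curvature $\omega_0=dd^c\phi_0>0$, where
$dd^c=\frac i{2\pi}\partial\bar\partial$. We normalize it so that the volume
form $\mu_0=e^{-\phi_0}$ has mass one. Pointwise norms $\|\cdot\|$ of sections
are taken with respect to $\phi_0$.

The letter $C$ denotes constants that may change from line to line. They may
depend on the level and on other fixed choices, but never on the varying
potential or group element. They need not be effective.

\subsubsection{The functionals}
On the space $\cH$ of smooth functions $u$ with
$\omega_u\coloneqq\omega_0+dd^cu>0$, put $\MA(u)=\omega_u^n/V$ and
\begin{align*}
 \cE(u)&=\frac1{(n+1)V}\sum_{j=0}^n\int_Xu\,\omega_u^j\wedge\omega_0^{n-j},&
 \cJ(u)&=\int_Xu\,\MA(0)-\cE(u),\\
 E(u)&=\cE(u)-\int_Xu\,\MA(u),&
 \cM(u)&=D(\MA(u)|\mu_0)-E(u),
\end{align*}
where $D(\mu|\nu)=\int\log(\mu/\nu)\,\mu$. The last three functionals are
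unchanged when a constant is added to $u$. The classical inequalities
$0\leq\cJ\leq nE$ and $\sup u\leq\int u\,\MA(0)+C$ (see \cite{BBGZ,Da}) give
\begin{equation}\label{eq:JE}
 E(u)\geq0,\qquad\sup_Xu-\cE(u)\leq nE(u)+C.
\end{equation}

\subsubsection{The action of $\G$}
For $g\in\G$ set $\psi_g=g^*\phi_0-\phi_0$, so that
$\psi_{g^{-1}}=-\psi_g\circ g^{-1}$. The group acts on $\cH$ from the right by
$u\cdot g=g^*u+\psi_g$, and $E^\G(u)=\inf_gE(u\cdot g)$. The vanishing of the
Futaki character means that $\cM$ is $\G$-invariant. Since
$\cM(u)+\cE(u)=D(\MA(u)|e^{-u}\mu_0)$ is invariant by a change of variables,
$\cE$ is invariant too. Using $\MA(u\cdot g)=g^*\MA(u)$ we get
\begin{equation}\label{eq:cocycle}
 \cE(\psi_g)=0,\qquad E(u\cdot g)=E(u)+\int_X\psi_{g^{-1}}\,\MA(u).
\end{equation}

\subsubsection{The moment map}
Let $J$ denote the complex structure. The moment map
$\m\colon X\to\mathfrak k^*$ is given by the Hamiltonians
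\[
 \langle\m,\xi\rangle=h_\xi\coloneqq\frac d{dt}\Big|_{t=0}\psi_{\exp(tJ\xi)},
 \qquad\xi\in\mathfrak k.
\]
We use the norm $|\xi|=\sup_X|h_\xi|$ on $\mathfrak k$ and the dual norm on
$\mathfrak k^*$. Thus $|\m|\leq1$. The function $g\mapsto\psi_g(x)$ is
plurisubharmonic on $\G$ and invariant under left multiplication by $\K$. It is
therefore convex along $t\mapsto\exp(tJ\xi)$, which gives
\begin{equation}\label{eq:tangent}
 h_\xi\leq\psi_{\exp(J\xi)}.
\end{equation}

A point is semistable iff the orbit of a nonzero lift to the affine cone stays
away from the origin \cite[Prop 2.2]{MFK}. An element $g$ multiplies the squared
norm of a vector in the fiber of $K_X$ over $x$ by $e^{\psi_g(x)}$. Since
$\G=\K\exp(J\mathfrak k)$, it follows that
\begin{equation}\label{eq:KN}
 (x_1,\dots,x_N)\in(X^N)_{\mathrm{ss}}\iff
 \inf_{\xi\in\mathfrak k}\sum_{i=1}^N\psi_{\exp(J\xi)}(x_i)>-\infty.
\end{equation}

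\subsection{K\"ahler metrics with small moment}

\begin{lem}\label{lem:balance}
Given $u\in\cH$ and $\eta>0$, there is $v\in u\cdot\G$ such that
\[
 E(v)\leq E^\G(u)+1,\qquad\Big|\int_X\m\,\MA(v)\Big|\leq\eta.
\]
\end{lem}

\begin{proof}
Give $\G$ a left invariant Riemannian metric, scaled so that $J\xi$ has length
at most $\eta|\xi|$ for all $\xi\in\mathfrak k$. Choose $g_0$ with
$E(u\cdot g_0)\leq E^\G(u)+1$. The metric is complete and $E\geq0$, so
$E(u\cdot g)+\mathrm{dist}(g,g_0)$ attains its minimum at some $g$. Then
$v=u\cdot g$ satisfies $E(v)\leq E(u\cdot g_0)$. By \eqref{eq:cocycle} and
minimality, for $t>0$,
\[
 \int_X\psi_{\exp(-tJ\xi)}\,\MA(v)=E(v\cdot\exp(tJ\xi))-E(v)\geq-t\eta|\xi|.
\]
Dividing by $t$ and letting $t\to0$ gives $\int h_\xi\,\MA(v)\leq\eta|\xi|$ for
every $\xi$.
\end{proof}

\subsection{An entropy inequality on configurations with bounded moment}

For a positive integer $M$ consider the compact set
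\[
 \Omega_M\coloneqq\Big\{x\in X^M:\ \Big|\sum_{i=1}^M\m(x_i)\Big|\leq2r+4\Big\}.
\]

\begin{lem}\label{lem:box}
For each $M$ there is a constant $C$ such that
\[
 M\Big(\int_Xf\mu-D(\mu|\mu_0)\Big)
 \leq\log\int_{\Omega_M}e^{\sum_if(x_i)}\mu_0^{\otimes M}+C
\]
for all $f\in C^0(X)$ and all probability volume forms $\mu$ with
$|\int\m\,\mu|\leq1/M$.
\end{lem}

\begin{proof}
Fix a partition of $X$ into finitely many Borel sets $U_j$ of positive volume
such that each $\m(U_j)$ has diameter at most $1/M$. Their number $Q$ does not
depend on $f$ or $\mu$. Put
\[
 v_j=\frac1{\mu(U_j)}\int_{U_j}\m\,\mu,\qquad c_j=\log\int_{U_j}e^f\mu_0,
\]
and let $c$ be the function equal to $c_j$ on $U_j$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
 \int_X(f-c)\,\mu-D(\mu|\mu_0)\leq\log\int_Xe^{f-c}\mu_0=\log Q.
\end{equation}

The point $p=(\int\m\,\mu,\int c\,\mu)$ of $\mathfrak k^*\times\R$ lies in the
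convex hull of the points $(v_j,c_j)$. By Carath\'eodory's theorem it is a convex
combination $\sum t_j(v_j,c_j)$ of at most $r+2$ of them. Keep only these
indices, numbered so that $c_0$ is the largest $c_j$. Set
$M_j=\lfloor Mt_j\rfloor$ for $j\neq0$ and $M_0=M-\sum_{j\neq0}M_j$. Then
\[
 \sum_jM_j(v_j,c_j)=Mp+\sum_{j\neq0}(Mt_j-M_j)\,(v_0-v_j,\,c_0-c_j).
\]
Consequently $|\sum M_jv_j|\leq1+2(r+1)$ and $\sum M_jc_j\geq M\int c\,\mu$.
Since $|\m-v_j|\leq1/M$ on $U_j$, the first inequality shows that the product set
$\prod_jU_j^{M_j}$ is contained in $\Omega_M$. The integral of
$e^{\sum f(x_i)}\mu_0^{\otimes M}$ over this set is $e^{\sum M_jc_j}$. The second
inequality and \eqref{eq:jensen} now give the lemma, with $C=M\log Q$.
\end{proof}

\subsection{From bounded moment to semistability}

Fix a positive integer $k_0$ such that $W\coloneqq H^0(X,-k_0K_X)$ has no base
points, and put $N_0=\dim W$. For $\ell\geq N_0$, call $y\in X^\ell$
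\emph{general} if no nonzero element of $W$ vanishes at $y_i$ for $N_0$ different
indices $i$. This asks for the non-vanishing of finitely many Slater
determinants, so it is a non-empty open condition.

\begin{lem}\label{lem:pad}
Let $x\in X^M$ satisfy $|\sum_i\m(x_i)|\leq B$ and let $y\in X^\ell$ be general.
If $\ell\geq(n+1)N_0+nB$, then $(x,y)$ is semistable.
\end{lem}

\begin{proof}
Let $g=\exp(J\xi)$ and $T=\sup_X\psi_g$. By \eqref{eq:JE} and
\eqref{eq:cocycle},
\[
 0\leq E(\psi_{g^{-1}})=\int_X\psi_g\,\MA(0)\leq T,\qquad
 -\inf_X\psi_g=\sup_X\psi_{g^{-1}}\leq nT+C.
\]
Applying \eqref{eq:tangent} to $\pm\xi$ gives $|\xi|\leq nT+C$. Hence
\[
 \sum_i\psi_g(x_i)\geq\sum_ih_\xi(x_i)\geq-nBT-C.
\]

Next let $e_1,\dots,e_{N_0}$ be a basis of $W$. Since $W$ has no base points,
the function
\[
 \sum_j\|g^*e_j\|^2=e^{k_0\psi_g}\,g^*\Big(\sum_j\|e_j\|^2\Big)
\]
is comparable to $e^{k_0\psi_g}$, uniformly in $g$. For each set $I$ of $N_0$
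indices, the equivalence of norms on $W$ gives
$\sup_X\|s\|^2\leq C\sum_{i\in I}\|s(y_i)\|^2$ for all $s\in W$. Taking
$s=g^*e_j$ and summing over $j$, we find $T\leq\max_{i\in I}\psi_g(y_i)+C$. Thus
$\psi_g(y_i)\geq T-C$ for at least $\ell-N_0$ indices. For the remaining $N_0$
indices we use $\psi_g\geq-nT-C$. Altogether
\[
 \sum_i\psi_g(x_i)+\sum_i\psi_g(y_i)\geq(\ell-N_0-nN_0-nB)\,T-C\geq-C,
\]
and \eqref{eq:KN} applies.
\end{proof}

\section{Effective bounds on the analytic polystability threshold}\label{sec:bounds}

We take the basis $s_1,\dots,s_N$ of $H^0(X,-kK_X)$ to be orthonormal in
$L^2(\mu_0)$.

\subsection{An effective upper bound on the Bergman measure}

Fix a rational number $A>0$ such that every point of $X$ is the center of a
coordinate ball $\{A|z|^2<1\}$ on which $\omega_0=dd^c\varphi$, with
\begin{equation}\label{eq:A}
 \varphi(0)=0,\qquad\varphi_{i\bar j}(0)=\delta_{ij},\qquad
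 \frac{\varphi(z)+\varphi(-z)}2\leq|z|^2+\frac A2|z|^4.
\end{equation}
Such a number can be read off from a finite atlas. Suppose that every point is
the center of a ball of radius $\rho$ in one of the charts, on which $\phi_0$ has
complex Hessian at least $\lambda$ and fourth derivatives along unit vectors
bounded by $\Lambda$. Make a linear change of coordinates and subtract a
pluriharmonic quadratic polynomial. The odd terms in Taylor's formula cancel in
\eqref{eq:A}, so any $A\geq\max\{\Lambda/(12\lambda^2),1/(\lambda\rho^2)\}$ will
do. Set
\[
 P_k\coloneqq\frac V{n!}(k+1+nA)^n.
\]

\begin{lem}\label{lem:bergman}
At every level, $\sum_i\|s_i\|^2\mu_0\leq P_k\,\MA(0)$. In particular
$N\leq P_k$.
\end{lem}

\begin{proof}
Let $s$ be a section of unit $L^2$-norm. On a ball as in \eqref{eq:A}, write
$\|s\|^2\mu_0=|f|^2e^{-(k+1)\varphi}dV$, with $f$ holomorphic and $dV$ the
Lebesgue measure. Symmetrize under $z\mapsto-z$ and use the inequality of
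arithmetic and geometric means. Since $e^{-t-At^2/2}\geq(1-At)^{1/A}$ for
$0\leq t<1/A$, this gives
\[
 1\geq\int_{A|z|^2<1}|f(z)f(-z)|\,(1-A|z|^2)^{(k+1)/A}\,dV
 \geq\frac{\pi^n|f(0)|^2}{\prod_{j=1}^n(k+1+jA)}.
\]
The last step is the submean inequality for $|f(z)f(-z)|$, followed by a Beta
integral. At the center $dV/\pi^n=\omega_0^n/n!$, so
$\|s\|^2\mu_0\leq P_k\,\MA(0)$ there. Finally, $\sum_i\|s_i\|^2$ is the pointwise
maximum of $\|s\|^2$ over all such $s$.
\end{proof}

\subsection{The weighted $L^2$-norm of the determinant}

A \emph{psh path} on an ample line bundle $L'$ is a family of metrics
$\varphi_t$, continuous on $[0,1]\times X$, such that
$\varphi_{\mathrm{Re}\,\tau}(x)$ is plurisubharmonic in $(\tau,x)$. We need two
standard results.
\begin{itemize}
\item (Weak geodesics, \cite{Ch}; see also \cite{Da}.) Every $u\in\cH$ is joined
to $0$ by a psh path $\phi_0+u_t$, Lipschitz in $t$, with $u_0=0$, $u_1=u$ and
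$\cE(u_t)=t\cE(u)$. Here $\cE$ and $\cJ$ are extended to continuous potentials by
Bedford--Taylor products, and still $\cJ\geq0$.
\item (Positivity of direct images, \cite[Thm 1.2]{Be}.) Along a psh path on
$L'$, the logarithm of the $L^2$ Gram determinant of a fixed basis of
$H^0(X,K_X+L')$ is concave in $t$. This is stated in \cite{Be} for smooth
metrics, and passes to continuous ones by regularization.
\end{itemize}

\begin{prop}\label{prop:det}
If $u\in\cH$ and $u\leq0$, then
\[
 \log\int_{X^N}\|\det S^{(N)}\|^2e^{-(k+1)\sum_iu(x_i)}\mu_0^{\otimes N}
 \leq-(k+1)P_k\,\cE(u)+\log N!.
\]
\end{prop}

\begin{proof}
Let $u_t$ be the weak geodesic from $0$ to $u$ and put
\[
 \Phi(t)=\log\det\Big(\int_X\langle s_i,s_j\rangle e^{-(k+1)u_t}\mu_0\Big).
\]
Expanding $\det S^{(N)}$ shows that the left hand side in the proposition is
$\Phi(1)+\log N!$. We have $\Phi(0)=0$, and $\Phi$ is concave by the positivity
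theorem for $L'=-(k+1)K_X$. As $u_t$ is convex in $t$, its right derivative at
$0$ satisfies $\dot u_0\leq u\leq0$. Also $\cJ(u_t)\geq0$ gives
$\int u_t\,\MA(0)\geq t\cE(u)$, so $\int\dot u_0\,\MA(0)\geq\cE(u)$. By
Lemma~\ref{lem:bergman},
\[
 \frac{\Phi(1)}{k+1}\leq\frac{\Phi'(0)}{k+1}
 =\int_X(-\dot u_0)\sum_i\|s_i\|^2\mu_0
 \leq P_k\int_X(-\dot u_0)\,\MA(0)\leq-P_k\,\cE(u).\qedhere
\]
\end{proof}

\subsection{The inequality at a fixed level}

\begin{thm}\label{thm:explicit}
Let $\ell=(n+1)N_0+n(2r+4)$. At every level $k$ with $N>\ell$,
\[
 \dps(X)\geq(1-n\tau_k)\,\frac{1+k^{-1}}{1/\gN(X)+k^{-1}},
 \qquad\tau_k\coloneqq\frac{P_k}{N-\ell}-1>0.
\]
\end{thm}

\begin{proof}
Put $M=N-\ell$ and fix $\gamma\in\,]0,\gN(X)[$. Choose a closed ball
$Y\subset X^\ell$ consisting of general configurations. By Lemma~\ref{lem:pad},
$\Omega_M\times Y$ is a compact subset of $(X^N)_{\mathrm{ss}}$. Hence
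\[
 Z\coloneqq\int_{\Omega_M\times Y}\|\det S^{(N)}\|^{-2\gamma/k}\mu_0^{\otimes N}<\infty.
\]
Set $\theta=\gamma/(k+\gamma)$ and
$b=(k+1)\theta=(1+k^{-1})/(\gamma^{-1}+k^{-1})$. We claim that
\begin{equation}\label{eq:goal}
 \cM\geq\big((1-n\tau_k)b-1\big)E^\G-C\quad\text{on }\cH.
\end{equation}
The theorem follows from this by letting $\gamma$ increase to $\gN(X)$.

Both sides of \eqref{eq:goal} are invariant under $\G$ and under the addition of
constants. By Lemma~\ref{lem:balance} it is thus enough to consider $u\in\cH$
such that, with $\mu=\MA(u)$,
\[
 \sup_Xu=0,\qquad|E(u)-E^\G(u)|\leq1,\qquad\Big|\int_X\m\,\mu\Big|\leq1/M.
\]
H\"older's inequality gives
\[
 \int_{\Omega_M\times Y}e^{-b\sum_iu(x_i)}\mu_0^{\otimes N}
 \leq Z^{1-\theta}
 \Big(\int_{X^N}\|\det S^{(N)}\|^2e^{-(k+1)\sum_iu(x_i)}\mu_0^{\otimes N}\Big)^{\theta}.
\]
On the left, use $e^{-bu}\geq1$ in the last $\ell$ variables and
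Lemma~\ref{lem:box}, with $f=-bu$, in the first $M$. On the right, use
Proposition~\ref{prop:det}. The result is
\[
 M\Big(-b\int_Xu\,\mu-D(\mu|\mu_0)\Big)\leq-bP_k\,\cE(u)+C.
\]
Since $-\int u\,\mu=E(u)-\cE(u)$, this inequality and \eqref{eq:JE} yield
\[
 D(\mu|\mu_0)\geq bE(u)+b\tau_k\,\cE(u)-C\geq(1-n\tau_k)\,bE(u)-C.
\]
Subtracting $E(u)$ and using $|E(u)-E^\G(u)|\leq1$ proves \eqref{eq:goal}.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm:main}}\label{sub:conclusion}

To turn the factor $1-n\tau_k$ into an additive error we need a crude upper
bound on the threshold.

\begin{lem}\label{lem:upper}
If $j$ is a positive integer and $N\geq(n+1)(2j^n+N_0)$, then
$\gN(X)\leq2nk/j$.
\end{lem}

\begin{proof}
Take $M=2j^n$ copies of one point, followed by a general configuration of $N-M$
points. By Lemma~\ref{lem:pad}, with $B=M$, the result is semistable. Let
$z\in(\C^n)^M$ be local coordinates for the first $M$ points, centered at the
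repeated point. By antisymmetry, each monomial in the Taylor expansion of
$\det S^{(N)}$ in $z$ involves $M$ distinct exponents in $\mathbb N^n$. At most
$j^n$ exponents have degree less than $j$, so
$\|\det S^{(N)}\|\leq C|z|^{j^{n+1}}$ locally. Integrability of
$\|\det S^{(N)}\|^{-2\gamma/k}$ therefore requires
$\gamma j^{n+1}/k<nM=2nj^n$.
\end{proof}

By Riemann--Roch and Kodaira vanishing, $N_k$ equals the Hilbert polynomial of
$-K_X$. It has the same leading term $Vk^n/n!$ as $P_k$. Moreover
$2(n+1)/(8n)^n\leq1/(2\,n!)<V/n!$, because $(n+1)!\leq(2n)^n$. Comparing
coefficients of polynomials, we can thus compute $k_2$ and $C_\tau$ such that,
for all $k\geq k_2$,
\[
 N_k>\ell,\qquad\tau_k\leq\frac{C_\tau}k,\qquad
 N_k\geq(n+1)\Big(2\Big(\frac k{8n}+1\Big)^n+N_0\Big).
\]
Only the Hilbert polynomial and the numbers $r$, $k_0$ and $A$ enter this
computation.

For $k\geq k_2$, Lemma~\ref{lem:upper} with $j=\lceil k/(8n)\rceil$ gives
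$\gN(X)\leq16n^2$. The function
\[
 b_k(\gamma)\coloneqq\frac{1+k^{-1}}{\gamma^{-1}+k^{-1}}=1+\frac{k(\gamma-1)}{k+\gamma}
\]
is increasing, and $b_k(\gamma)\leq\gamma$ for $\gamma\geq1$. So
$b_k(\gN(X))\leq16n^2$, and Theorem~\ref{thm:explicit} gives statement (2) with
$C_2=16n^3C_\tau$.

For statement (1), take $C_1=2C_2+1$ and $k_1=\max\{k_2,C_1,2\}$. If
$k\geq k_1$ and $\gN(X)\geq1+C_1/k$, then
\[
 \dps(X)\geq b_k(1+C_1/k)-\frac{C_2}k\geq1+\frac{C_1}{2k}-\frac{C_2}k>1.
\]
Since $E\geq\cJ/n$, the $\G$-invariant functional $\cM$ then satisfies
$\cM(u)\geq\epsilon\inf_{g\in\G}\cJ(u\cdot g)-C$ on $\cH$ for some $\epsilon>0$.
By the theorem of Darvas--Rubinstein \cite{DR}, this property is equivalent to
the existence of a KE metric. A Fano manifold with a KE metric is K-polystable by
\cite{B16}. \qed

\subsection{Proof of Corollary \ref{cor:main}}

Since $\gN(X)\leq16n^2$ for large $k$, the difference $b_k(\gN(X))-\gN(X)$ tends
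to zero. The first claim thus follows from Theorem~\ref{thm:main}(2).

If $X$ is uniformly Gibbs polystable, then $\G$ is reductive and $X$ is Gibbs
semistable, by definition. Hence $X$ is K-semistable \cite{Fu,FO}, and so its
Futaki character vanishes. As $\gps(X)>1$, Theorem~\ref{thm:main}(1) applies at
all large levels. \qed

\end{document}
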